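\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Self-similar solutions of the $p$-Laplace heat equation for $p>2$:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bidaut-V\'eron's classification of the radial self-similar solutions of $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p>2$. The rescaled flux solves a Li\'enard equation in which the similarity exponent affects only the damping, and does so monotonically. The focusing exponent is then found by a first order comparison, and a single separation argument counts the zeros in all the nonoscillating cases. We also obtain the uniqueness of the positive log-periodic solution, and correct the count of zeros for $p>N$.
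\end{abstract}

\section{Introduction and main results}

Let $p>2$ and $N\ge1$. This paper concerns the solutions of
\[
u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 \tag{$\mathbf E_u$}
\]
in $\R^N\setminus\{0\}$ which have the form
\begin{equation}\label{chg}
u=(\e\beta t)^{-\alpha/\beta}w(r),\qquad r=(\e\beta t)^{-1/\beta}|x|,\qquad \e=\pm1,\qquad \beta=(p-2)\alpha+p .
\end{equation}
The equation for $w$ is
\[
(|w'|^{p-2}w')'+\frac{N-1}{r}|w'|^{p-2}w'+\e(rw'+\alpha w)=0\qquad\text{in }(0,\infty). \tag{$\mathbf E_w$}
\]
Throughout we write
\[
\gamma=\frac p{p-2},\qquad \eta=\frac{N-p}{p-1},\qquad \theta=\frac1{p-1},\qquad p'=1+\theta,\qquad \phi(X)=|X|^\theta\operatorname{sgn}X,
\]
\[
k=\alpha+\gamma,\qquad a=2\gamma+N,\qquad b=\gamma(\gamma+N).
\]

These solutions were classified by Bidaut-V\'eron \cite[Theorems 1.1--1.5]{BV}. The focusing solution had been constructed earlier by Gil and V\'azquez \cite{GV}. For the porous medium equation, see \cite{AG} on focusing and \cite{Hu} on changes of sign. The only proof of the whole classification that we know is that of \cite{BV}. It uses the stationary points of four planar systems, a centre manifold, the nondegeneracy of a Hopf bifurcation, a third order contact computation, and a region by region study of the phase plane for each range of $\alpha$. Our aim is to do without these. We use no result of \cite{BV}; the ideas borrowed from it and from elsewhere are listed in Section \ref{credit}. As in \cite{BV}, we leave aside the value $\alpha=0$, for which $(\mathbf E_w)$ is solved by quadrature.

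\subsection{Explicit solutions}

If $\e k<0$, then $w=\ell r^\gamma$ is a solution, where $\ell^{p-2}=|k|/(\gamma^{p-1}(\gamma+N))$. It gives $U=C(|x|^p/(-t))^{1/(p-2)}$. For $\e=-1$ we need two other known solutions, each with a suitable $C>0$:
\begin{align}
w&=1-Cr^{p'} &&\text{if }\alpha=-p',\label{ex1}\\
w&=C(r-1)_+^{(p-1)/(p-2)} &&\text{if }N=1\text{ and }\alpha=\alpha_p:=-\frac{p-1}{p-2}.\label{ex2}
\end{align}

\subsection{Main results}\label{main}

A \emph{profile} is a solution $w\not\equiv0$ of $(\mathbf E_w)$ with $w$ and $|w'|^{p-2}w'$ of class $C^1$. Profiles are counted up to the symmetries $w\mapsto\pm\xi^{-\gamma}w(\xi r)$. A \emph{zero} always means a simple zero in $(0,\infty)$. The \emph{orbit} of $w$ is the curve $(y,X)$ given by
\begin{equation}\label{yX}
w=r^\gamma y(\tau),\qquad w'=r^{\gamma-1}\phi(X(\tau)),\qquad \tau=\ln r .
\end{equation}
We call $w$ \emph{periodic} if $y$ is periodic and nonconstant. At $r=0$ or at $r=\infty$, we say that $w$
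\begin{itemize}
\item is \emph{of type $(\gamma)$} if $r^{-\gamma}w\to\pm\ell$;
\item is \emph{of type $(\alpha)$} if $r^\alpha w\to L\ne0$; when $\alpha=-\gamma$, this condition is replaced by $|r^{-\gamma}w|^{2-p}\sim(p-2)\gamma^{p-1}(\gamma+N)|\ln r|$;
\item \emph{oscillates} if its orbit spirals to that of a periodic profile which changes sign.
\end{itemize}
A profile \emph{has a hole} if it vanishes near $0$. It is \emph{flat} if $w(0)=w'(0)=0$, and \emph{regular} if $w(0)\ne0=w'(0)$. It is \emph{singular} if the flux
\[
W=r^{N-1}|w'|^{p-2}w'
\]
has a finite limit $c\ne0$ at $0$. Then $w'\sim\phi(c)r^{-\eta-1}$. Thus $w\sim Cr^{-\eta}$ if $p<N$, $w\sim C|\ln r|$ if $p=N$, and $w-w(0)\sim Cr^{|\eta|}$ if $p>N$.

Let $\F$ be the set of regular or singular profiles, taken positive near $0$. In Section \ref{asy} we prove the following facts, for all $\e$ and $\alpha$. There is exactly one regular profile $w_r$. The set $\F$ has a natural total order $\prec$, which is dense and has no last element. If $p\le N$, its first element is $w_r$. If $p>N$, every pair $(w(0),c)$ with $c\ne0$ determines one solution, and the order is: first the profile $w_0$ with $w_0(0)=0$, next those with $w(0)>0$ and $c>0$, next $w_r$, and last those with $c<0$.

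We say that \emph{$\F$ splits at $w_*$} if $w_*\in\F$ has a finite number $n$ of zeros, every $w\prec w_*$ has $n$ zeros, and every $w\succ w_*$ has $n+1$ zeros. In that case infinitely many singular profiles have $n+1$ zeros, and, unless $w_*$ is the first element, infinitely many have $n$. We denote by $m$ the number of zeros of $w_r$. So $m\in\{n,n+1\}$, and $m=n$ if $p\le N$.

The five theorems are numbered as in \cite{BV}. They hold for all $p>2$ and $N\ge1$.

\subsubsection{Solutions defined for $t>0$}

We include the limit value $\alpha=-\gamma$, for which $(\mathbf E_w)$ still makes sense.

\begin{theorem}\label{T1}
Let $\e=1$ and $\alpha\ge-\gamma$. Every profile belongs to $\F$. Exactly one, $w_*$, has compact support, the others are of type $(\alpha)$ at $\infty$, and $\F$ splits at $w_*$.

(1) If $\alpha<N$, then $n=0$ and $w_r\prec w_*$.

(2) If $\alpha=N$, then $n=0$ and $w_r=w_*$.

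(3) If $\alpha>N$, then $m\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\e=-1$ and $\alpha\le-\gamma$. Every profile oscillates at $\infty$. In addition to $\F$, there are a periodic profile which changes sign, exactly one profile with a hole, and infinitely many flat profiles of type $(\alpha)$ at $0$.
\end{theorem}

\subsubsection{Solutions defined for $t<0$}

\begin{theorem}\label{T3}
Let $\e=1$ and $\alpha<-\gamma$. Exactly two profiles are not in $\F$: $\ell r^\gamma$, and a positive flat profile, of type $(\alpha)$ at $0$ and $(\gamma)$ at $\infty$. Exactly one $w_*\in\F$ has compact support, and the others are of type $(\gamma)$ at $\infty$. Moreover $\F$ splits at $w_*$, with $n=0$ and $w_r\prec w_*$.
\end{theorem}

For $\e=-1$ and $\alpha>-\gamma$ we use the following property.
\begin{itemize}
\item[$(\mathbf A)$] Exactly two profiles are not in $\F$: $\ell r^\gamma$, and a nonnegative profile with a hole, of type $(\gamma)$ at $\infty$. Exactly one $w_*\in\F$ is of type $(\alpha)$ at $\infty$, the others are of type $(\gamma)$ there, and $\F$ splits at $w_*$.
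\end{itemize}

\begin{theorem}\label{T4}
Let $\e=-1$ and $\alpha\ge-p'$. Then $(\mathbf A)$ holds.

(1) If $\alpha>0$, then $n=0$ and $w_r\prec w_*$.

(2) If $-p'<\alpha<0$, then $m=1$ and $w_r\ne w_*$. Here $n=1$ if $\alpha<\eta$, in particular if $p\le N$, and $n=0$ otherwise.

(3) If $\alpha=-p'$, then $n=1$ and $w_r=w_*$.
\end{theorem}

\begin{theorem}\label{T5}
Let $\e=-1$. For each $\alpha>-\gamma$, exactly one profile has a hole. It is of type $(\alpha)$ at $\infty$ for exactly one value $\alpha=\alpha_c$, and
\begin{equation}\label{bounds}
\alpha^*:=-\gamma+\frac{\theta b}{a}<\alpha_c<\min(-p',\alpha_2),\qquad
\alpha_2:=-\gamma+\frac{\theta b}{a-2\sqrt{(1-\theta)b}} .
\end{equation}
Further, $\alpha_c=\alpha_p$ if $N=1$, and $\alpha_c>\alpha_p$ if $N\ge2$. For $-\gamma<\alpha\le\alpha_c$, all the elements of $\F$ oscillate at $\infty$, and there is a periodic profile which changes sign.

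(1) If $-\gamma<\alpha\le\alpha^*$, there is a unique positive flat profile of type $(\gamma)$ at $0$ and $(\alpha)$ at $\infty$. Except for this one and $\ell r^\gamma$, all profiles oscillate at $\infty$. Infinitely many of them are of type $(\gamma)$ at $0$.

(2) If $\alpha=\alpha_c$, the profile with a hole is nonnegative. There are infinitely many positive flat profiles of type $(\gamma)$ at $\infty$, with $r^{-\gamma}w$ bounded.

(3) If $\alpha^*<\alpha<\alpha_c$, there is exactly one positive periodic profile. The following profiles have orbits which spiral to its orbit as $r\to0$: one positive profile of type $(\alpha)$ at $\infty$, infinitely many positive profiles of type $(\gamma)$ at $\infty$, and infinitely many profiles oscillating at $\infty$. The profile with a hole oscillates at $\infty$.

(4) If $\alpha_c<\alpha<-p'$, the profile with a hole is nonnegative and of type $(\gamma)$ at $\infty$. Either $(\mathbf A)$ holds and $m\ge2$; or all the elements of $\F$ oscillate at $\infty$, and all the remaining profiles, except $\ell r^\gamma$ and the one with a hole, oscillate at $0$.
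\end{theorem}

The statements on $u$ follow by substitution in (\ref{chg}). Fix $x\ne0$ and let $t\to0$. Then $r\to\infty$ if $\beta>0$, and $r\to0$ if $\beta<0$. A behaviour $w\sim Cr^{-\lambda}$ at that end gives
\[
u\sim C|x|^{-\lambda}|\beta t|^{(\lambda-\alpha)/\beta}.
\]
Thus type $(\alpha)$ gives the initial or final data $L|x|^{-\alpha}$, and type $(\gamma)$ gives $u\sim\pm U$. A free boundary lies at $|x|=\bar r|\beta t|^{1/\beta}$. So the support expands in Theorem \ref{T1} and spreads to infinity in Theorem \ref{T3}, while the hole shrinks from infinity in Theorem \ref{T2} and focuses in Theorems \ref{T4} and \ref{T5}.

\subsection{Relation to earlier work}\label{credit}

A few clauses of \cite{BV} cannot hold as printed, and have been corrected above. The assertion that all profiles have $m$ or $m+1$ zeros, in Theorem 1.1(3), is true for $p\le N$. For $p>N$ one must count from $n$ instead of $m$; see Remark \ref{counter}. In Theorem 1.5(4), the count must exclude $U$ and the solution with a hole. Finally, traces and bounds for $u$ are those given by (\ref{chg}); for instance, an expanding support gives zero initial data for $x\ne0$.

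On two points we obtain more. The positive periodic profile is unique on the whole interval $(\alpha^*,\alpha_c)$, whereas \cite{BV} shows this near $\alpha^*$. And in Theorem \ref{T5}(4) we get the limit of $r^{-\gamma}w$, where the proof in \cite{BV} gives upper and lower bounds.

The variables (\ref{yX}), the function $J=r^Nw+\e W$, and the two barrier lines of Proposition \ref{pbounds} are taken from \cite{BV}. The monotonicity in Proposition \ref{crit} is an instance of Duff's rotated vector fields \cite{Du}. In Lemma \ref{cycle} we use, up to an affine change, the quadratic system of S\'anchez and V\'azquez \cite{SV}, and we adapt the reflection argument devised by Cheng \cite{Ch} for a predator-prey model. Uniqueness of the cycle could also be deduced from the theory of quadratic systems with an invariant line \cite{Co}, which we do not use.

\section{Formulation as a Li\'enard equation}

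In the variables (\ref{yX}), equation $(\mathbf E_w)$ reads
\[
\dot y=-\gamma y+\phi(X),\qquad \dot X=-(\gamma+N)X-\e(\alpha y+\phi(X)). \tag{$\mathbf S$}
\]
Put
\[
F(X)=aX+\e\phi(X),\qquad f=F',\qquad g(X)=bX+\e k\phi(X),\qquad G(X)=\int_0^Xg .
\]
With $Z=\gamma X-\e\alpha y$, the system becomes $\dot X=Z-F(X)$, $\dot Z=-g(X)$. That is, for $X\neq0$,
\[
\ddot X+f(X)\dot X+g(X)=0. \tag{$\mathbf L$}
\]
We write $v=\dot X$. Since $\alpha\ne0$, both $(X,Z)$ and $(X,v)$ are global continuous coordinates in the phase plane. Where $Xv\ne0$,
\begin{equation}\label{graph}
\frac{dv}{dX}=-f-\frac gv,\qquad\text{and}\qquad
\frac{d(\tilde v-v)}{dX}=\frac{g}{v\tilde v}\,(\tilde v-v)\quad\text{for two solutions }v,\tilde v .
\end{equation}

The origin $O$ is stationary. There are other stationary points only if $\e k<0$. They are $\pm M$, where $M=(\ell,X_0)$ and $X_0^{1-\theta}=|k|/b$. In that case $g<0$ on $(0,X_0)$, $g>0$ on $(X_0,\infty)$, and
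\begin{equation}\label{lin}
g'(X_0)=(1-\theta)b>0,\qquad f(X_0)=a-\theta b/k .
\end{equation}

The Cauchy problem for $(\mathbf S)$ has a unique solution away from $O$. Indeed, near a point with $X=0\ne y$ we can take $X$ as the variable, and the equation is then smooth in the unknown $y$. Also, $(\mathbf S)$ is a sublinear perturbation of a linear system with eigenvalues $-\gamma$ and $-\gamma-N$. Hence no solution blows up, and \emph{every solution is bounded as $\tau$ increases}. We stop an orbit if it reaches $O$.

We use the Poincar\'e--Bendixson theorem for continuous fields with unique solutions and finitely many stationary points \cite[Chapter VII]{Ha}: the limit set of a bounded half-orbit is a cycle, or consists of stationary points and of orbits tending to such points at both ends; and every cycle surrounds a stationary point. It applies to $(\mathbf S)$ after multiplying the field by $\min(1,|(y,X)|)$, which restores uniqueness at $O$ and keeps the orbits. The points $\pm M$ will always be attracting or repelling. So \emph{a limit set is a stationary point or a cycle, unless it consists of $O$ and of orbits homoclinic to $O$}.

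\section{Double zeros and global existence}

\begin{proposition}\label{origin}
(i) An orbit which tends to $O$ as $\tau\to\tau_0$ does so in one of two ways.
\begin{itemize}
\item \emph{Fast:} $\tau_0$ is finite, $\e(\tau_0-\tau)>0$, $\dot X\sim-\e\phi(X)$ and $X/y\to-\e$.
\item \emph{Slow:} $\tau_0$ is infinite, with the sign of $k$ (of $\e$ if $k=0$), $\phi(X)/y\to-\alpha$, and $w$ is of type $(\alpha)$.
\end{itemize}
(ii) Up to sign there is exactly one fast orbit, $\T_f$.

\noindent(iii) If $\e k<0$, then up to sign there is exactly one slow orbit, $\T_s$.
\end{proposition}

We choose the signs so that $X>0$ on $\T_f$ and $\T_s$ near $\tau_0$.

\begin{proof}
(i) The function $\omega=y/\phi(X)$, with values in the circle $\R\cup\{\infty\}$, satisfies
\begin{equation}\label{ric}
\dot\omega=1+\eta\omega+\e\phi'(X)\,\omega(1+\alpha\omega),
\end{equation}
and $\phi'(X)\to+\infty$. So each real value other than $0$ and $-1/\alpha$ is eventually crossed in one direction only. The directions are opposite on the two arcs bounded by $0$ and $-1/\alpha$. Hence $\omega$ cannot wind round the circle, and it has a limit.

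If the limit is $0$, then $\dot X\sim-\e\phi(X)$ and $\dot y\sim\phi(X)$. As $1/\phi$ is integrable at $0$, this is the fast case.

Otherwise $\dot y/y=-\gamma+1/\omega$ is bounded, so $\tau_0$ is infinite. By (\ref{ric}), the derivative of $1/\omega$ is $O(1)-\e\phi'(X)(\alpha+1/\omega)$, which forces $1/\omega\to-\alpha$. Then $j=y+\e X\sim y$, and
\[
\frac{1}{j}\frac{dj}{d\tau}=-k+\e(\alpha-N)\frac Xj=-k+\e(N-\alpha)\alpha|\alpha j|^{p-2}(1+o(1)).
\]
If $k\ne0$, then $\tau_0$ has the sign of $k$ and $j$ decays exponentially. The last term is integrable, so $e^{k\tau}j\to L\ne0$. If $k=0$, integration gives $|j|^{2-p}\sim\e(p-2)\gamma^{p-1}(\gamma+N)\tau$.

(ii) A fast orbit with $X>0$ is a graph $Z(X)=o(\phi(X))$ such that
\[
Z(X)=\int_0^X\frac{g}{F-Z}.
\]
Consider the continuous functions on $[0,h]$ with $|Z|\le\phi/2$. For small $h$ they satisfy $|F-Z|\ge\phi/4$, and $|g|\le C\phi$. So the right-hand side is $O(X)$, and its Lipschitz constant in the sup norm is at most $C\int_0^h dX/\phi<1$. The unique fixed point is $O(X)$, and gives a fast orbit.

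(iii) On the segment $\{v=0,\ 0<X<X_0\}$ we have $\dot v=-g>0$. So an orbit tending to $O$ with $X>0$ is a graph $v(X)$ of constant sign over $(0,X_0)$, with $v(0+)=0$. By (\ref{graph}), the distance between two such graphs of the same sign is nonincreasing in $X$. Hence there is at most one of each sign.

For existence, take the forward, or the backward, half-orbit of $(X,v)=(\rho,0)$. It is a graph over $(\rho,X_0)$, and (\ref{graph}) gives $|v|\le\int_0^X|f|+\sqrt{-2G(X)}$ by comparison. As $\rho\downarrow0$, $|v|$ increases, and the limit is a graph of the required kind. The two graphs reach $O$ in opposite directions of time. Since $k$ and $\e$ have opposite signs, (i) shows that one is fast and the other slow.
\end{proof}

In particular $O$ can be reached in finite time in only one direction, and beyond a double zero the only continuation of $w$ is by $0$. So profiles correspond exactly to the orbits other than $O$, up to sign. The orbit $\T_f$ gives the only profile with compact support if $\e=1$, and the only profile with a hole if $\e=-1$.

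\section{Asymptotic behaviour and number of zeros}\label{asy}

\subsection{Behaviour near $r=0$}

\begin{proposition}\label{zero}
A profile belongs to $\pm\F$ if and only if its orbit is unbounded. There is exactly one regular solution with $w(0)=1$. If $p>N$, there is exactly one solution with given $w(0)\in\R$ and $c\ne0$.
\end{proposition}

\begin{proof}
Write the equation as
\begin{equation}\label{wW}
w'=r^{-\eta-1}\phi(W),\qquad W'=-\e r^{N-1}(\alpha w+rw').
\end{equation}
Fix $d\in(\max(\eta,0),N)$, and let $K(r)=\max_{[r,1]}|W|$. The first equation gives $|w|+|rw'|\le C(1+K^\theta)r^{-d}$. The second then gives $K\le C(1+K^\theta)$. So $K$ is bounded, $W'$ is integrable, and $W$ has a finite limit $c$ at $0$. If $c\ne0$, then $w$ is singular and $X=r^{-\gamma-N}W$ is unbounded.

Let $c=0$. A bound $|w|+|rw'|=O(r^{-d})$ with $0\le d<N$ now gives $W=O(r^{N-d})$, hence $w'=O(r^{\theta(1-d)})$, hence the same bound with $(d-1)_+$ in place of $d$. We reach $d=0$ in finitely many steps. Thus $w'=O(r^\theta)$ and $w(0)$ exists. If $w(0)\ne0$, then $w$ is regular and $y$ is unbounded. If $w(0)=0$, then (\ref{wW}) shows that $K_1(r)=\sup_{(0,r]}|w'|$ satisfies $K_1^{p-1}\le Cr^2K_1$. So $w'=O(r^{\gamma-1})$, and the orbit is bounded.

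For a regular solution with $w(0)=1$, the function $\psi=r^{-N}W$ solves
\[
\psi(r)=-\e r^{-N}\int_0^r\rho^{N-1}(\alpha w+\rho w')\,d\rho,\qquad w'=r^\theta\phi(\psi).
\]
Since $\phi$ is Lipschitz near $-\e\alpha/N\ne0$, this is a contraction near that constant in $C[0,h]$, with ratio $O(h^{p'})$. If $p>N$, then $r^{-\eta-1}$ is integrable at $0$. The integrated form of (\ref{wW}) is then a contraction for $W$ near the constant $c$, with ratio $O(h^{N-\eta})$.
\end{proof}

For $w\in\F$, the ratio $rw'/w=\phi(X)/y$ tends to $0$ or to $-\eta$ as $r\to0$, and both values are less than $\gamma$. So the orbit begins as a graph $X(y)$ over some $[y_1,\infty)$, on which $\dot y/y$ is bounded above by a negative constant. We write $w\prec\tilde w$ if the graph of $\tilde w$ lies below that of $w$.

The backward orbit of a point below such a graph stays below it, and has $y\to\infty$. Hence the order is dense and has no last element. The ratio $X/y=r^{-N}W/w$ has a finite limit for $w_r$, and tends to infinity with the sign of $c$ for a singular profile. If $p\le N$, positivity forces $c<0$. If $p>N$, then $\phi(X)/y$ has a positive limit only for $w_0$. This proves the description of $\F$ given in Section \ref{main}.

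Note also that a bounded orbit lying in $\{X>0\}$ gives $w>0$ along it, since $w$ increases from the value $0$.

\subsection{A separation property}

\begin{proposition}\label{split}
Let $\T_*=\T_f$ if $\e=1$, and $\T_*=\T_s$ if $\e=-1$ and $k>0$. Suppose that $\T_*$ is unbounded, and that every unbounded orbit tends to a stationary point as $\tau$ increases. Then $\F$ splits at the profile $w_*$ of $\T_*$.
\end{proposition}

\begin{proof}
By Proposition \ref{origin}, each $w\in\F$ has a finite number $\mathsf z(w)$ of zeros. Draw $y$ horizontally and $X$ vertically. Cut the orbit at the zeros, and replace each piece in $\{y<0\}$ by its opposite. We get a sequence of arcs in $\{y>0\}$. The first comes from infinity, and an arc ending at $(0,-\xi)$, $\xi>0$, is followed by one starting at $(0,\xi)$.

Call an arc \emph{complete} if it ends at a zero, or if it is the last arc of $\T_*$. The number $\bar{\mathsf z}(w)$ of complete arcs equals $\mathsf z(w)$, except that $\bar{\mathsf z}(w_*)=\mathsf z(w_*)+1$. A complete arc $\Gamma$, oriented by time, divides the half-plane into a left side and a right side. The left side is the lower one if $\Gamma$ is a first arc, and the unbounded one otherwise.

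\emph{Claim: an arc on the left of $\Gamma$ ends at a zero, below the end of $\Gamma$.} It suffices to show that it cannot tend to $O$ or to $M$.

If $\Gamma$ ends at a zero, the points near $O$ are on its right. If $\Gamma$ ends at $O$, other arcs can do so only when $\e=1$ and $k\ge0$. They are then slow, so they arrive with slope $0$, while $\Gamma$ arrives with slope $-1$. So they are on its right.

When $M$ exists, consider the curve $\phi(X)=\gamma y$, $0<y<\ell$, which joins $O$ to $M$. It starts on the right of $\Gamma$; this is also true if $\Gamma$ ends at $O$, since $\Gamma$ arrives with $\dot y<0$. On this curve the field is $(0,-g(X)/\gamma)$, which points upwards. So in following the curve towards $M$, we can cross an orbit only from its left to its right. Hence $M$ is on the right of $\Gamma$, and the claim is proved.

If $\Gamma$ has a successor, the successor of the other arc starts above it, hence on its left. So the claim can be iterated. Starting from two first arcs, we get
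\[
w\prec\tilde w\quad\Longrightarrow\quad \mathsf z(\tilde w)\ge\bar{\mathsf z}(w).
\]
Also, the first arc of any $\tilde w$ is on the left of the second arc of any $w$, if the latter is complete. So $\mathsf z(\tilde w)\ge\bar{\mathsf z}(w)-1$ for all $w,\tilde w\in\F$. Let $n=\mathsf z(w_*)$. The second inequality, used in both directions, gives $n\le\mathsf z(w)\le n+1$. The first gives $\mathsf z(w)\le n$ for $w\prec w_*$, and $\mathsf z(w)\ge n+1$ for $w\succ w_*$.
\end{proof}

\section{The case $\e=1$}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Here $f>0$. The energy $E=v^2/2+G(X)$ satisfies $\dot E=-fv^2$ off the isolated zeros of $X$, so it decreases strictly along every nonstationary orbit. Hence every bounded half-orbit tends to a stationary point, and no orbit issues from a minimum of $E$.

If $k\ge0$, the only stationary point is the minimum $O$. So all orbits are unbounded and tend to $O$. If $k<0$, the minima are $\pm M$, so the only bounded nonstationary orbits are those issuing from $O$, namely $\pm\T_s$. On $\T_s$ we have $E<0$; thus it stays in $\{X>0\}$ and tends to $M$. All orbits but $\pm\T_f$ then tend to $\pm M$. In both cases Proposition \ref{split} applies.

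It remains to locate $w_r$. For this profile, $J=r^Nw+W$ satisfies
\[
J(0)=0,\qquad J'=(N-\alpha)r^{N-1}w .
\]
Let $\alpha<N$. At a first point where $w_r$ vanishes we would have $0<J=W\le0$. So $w_r>0$ everywhere, whence $n=0$ and $w_r\prec w_*$. If $\alpha=N$, then $J\equiv0$, that is $X\equiv-y$. So $w_r=w_*$ and $n=0$. Let $\alpha>N$, and suppose $m=0$. Then $J$ is negative and nonincreasing. But $w_r$ has compact support, or else $J\sim r^Nw\sim Lr^{N-\alpha}$. So $J\to0$ at $\infty$, a contradiction.
\end{proof}

\begin{remark}\label{counter}
For $p>N$ one can have $n<m$. Take the profile with $w(0)=c=1$. For $\alpha=N$ it is positive, and its orbit enters the sector between the axis $X=0$ and $-\T_f=\{X=-y,\ y>0\}$. The contractions above depend continuously on $\alpha$. So for $\alpha$ slightly larger than $N$, the orbit still enters, with no previous zero, the region between the axis and a final portion of $-\T_f$ which is a graph over $y$. It cannot leave that region, since $\dot y<0$ there and $\dot X=-\alpha y<0$ on the axis. Thus this profile has no zero, although $m\ge1$.
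\end{remark}

\section{The case $\e=-1$, $\alpha\le-\gamma$}

\begin{proof}[Proof of Theorem \ref{T2}]
The only stationary point is $O$, and by Proposition \ref{origin} no orbit tends to it as $\tau$ increases. So every forward limit set is a cycle, which surrounds $O$. The function $Z^2/2+G(X)$ is positive definite, and its derivative $-gF$ is positive for small $X\ne0$. Hence all the orbits passing near $O$ issue from $O$. Among them $\pm\T_f$ give the hole, and all the others are slow.
\end{proof}

\section{The case $\e=-1$, $\alpha>-\gamma$}

We work in the plane $(X,v)$. The orbit $\T_f$ leaves $O$ as a graph $v_+>0$ over a maximal interval $(0,X_+)$. The orbit $\T_s$ arrives at $O$ as a graph $v_-<0$ over a maximal interval $(0,X_-)$. We have $X_0\le X_+<\infty$ and $X_0\le X_-\le\infty$, and each graph tends to $0$ at a finite endpoint.

A cycle is \emph{small} if it lies in $\{X>0\}$; it then surrounds $M$. A cycle is \emph{large} if it meets the line $X=0$. It then crosses each half of this line once, so it surrounds $O$ and its profile changes sign. Up to sign there are no other cycles. By (\ref{lin}), $M$ is a sink when $\alpha>\alpha^*$.

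\subsection{Small cycles}

\begin{lemma}\label{lyap}
If $\alpha\le\alpha^*$, then $M$ is repelling, $\T_s$ joins $M$ to $O$ within $\{X>0\}$, there is no small cycle, and $X_-<X_+$.
\end{lemma}

\begin{proof}
On $(0,\infty)$, $f$ is increasing and strictly concave, and $g$ is convex. Let $\chi=f'(X_0)/g'(X_0)>0$. Then $\chi g-f$ has its strict minimum at $X_0$, equal to $-f(X_0)\ge0$. In the region $X>0$, $1+\chi v>0$, set
\[
H=G(X)+\int_0^v\frac{\xi\,d\xi}{1+\chi\xi},\qquad\text{so that}\qquad \dot H=\frac{(\chi g-f)v^2}{1+\chi v}.
\]
Thus $H$ increases strictly along nonstationary orbits. Its minimum is at $M$, and the sets $\{H\le-h\}$, $h>0$, are compact. So $M$ is repelling, and every orbit in $\{H<0\}$ comes from $M$. This applies to $\T_s$, on which $H$ increases to $0$. A small cycle would have to cut $\T_s$, so there is none. Finally $H>0$ on the graph $v_+$, so $G(X_-)<0<G(X_+)$.
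\end{proof}

\begin{lemma}\label{cycle}
Every small cycle is repelling. Consequently there is at most one.
\end{lemma}

\begin{proof}
We may assume $\alpha>\alpha^*$. Put $\kappa=k/\theta$, $\delta=(1-\theta)/2$, $A=a-2\kappa$ and $B=\kappa^2-a\kappa+b$; then $B<\kappa^2$. In the variables $z=\kappa+v/X$ and $s=\phi'(X)$, equation $(\mathbf L)$ becomes
\[
\dot z=sz-z^2-Az-B,\qquad \dot s=2\delta s(\kappa-z).
\]
The cycle meets $z=\kappa$, and $\dot z$ is constant on $z=0$. So the cycle lies in $z>0$. Set
\[
q=z+A+B/z,\qquad D=z-B/z,\qquad \lambda=\ln s .
\]
In the coordinates $(\ln z,\lambda)$ the field is $(s-q,\,2\delta(\kappa-z))$, with divergence $-D$. By Bendixson's criterion, $D$ takes both signs on the cycle. So $B>0$, and $q$ is minimal where $D=0$, with value $q_0=A+2\sqrt B<a$. Each half of the curve $s=q$, cut at $M$, is a transversal and is crossed once. Thus $z$ has one maximum and one minimum on the cycle.

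Draw the two parts $\{\pm D\ge0\}$ of the cycle in the plane $(q,\lambda)$. We get two arcs $C_\pm$ with the same endpoints on the line $q=q_0$. The arc $C_\pm$ consists of an upper graph ($s>q$) and a lower graph ($s<q$) over an interval $[q_0,q_\pm]$. With the time $d\nu=D\,d\tau$, both arcs run from the upper endpoint to the lower one, and
\[
\frac{dq}{d\nu}=s-q,\qquad \frac{d\lambda}{d\nu}=-R_\pm(q),\qquad
R_\pm=\delta\Big(1\pm\frac{q-a}{\sqrt{(q-A)^2-4B}}\Big).
\]
Let $\nu_\pm$ be their durations. The multiplier of the cycle is $\exp(-\oint D\,d\tau)=\exp(\nu_--\nu_+)$, so we must show that $\nu_->\nu_+$.

We have $\int_{C_\pm}(s-q)\,d\lambda=-\int_{C_\pm}R_\pm\,dq=0$, and $s\,d\lambda=ds$. Hence $\int q\,d\lambda$ is the same on both arcs: \emph{they enclose equal areas with the line $q=q_0$.}

For the upper graphs, and likewise for the lower ones, consider the gap $|s_+-q|-|s_--q|$ on $[q_0,\min(q_+,q_-)]$. It is positive just after $q_0$. At an interior zero its derivative has the sign of $R_--R_+$, which is that of $a-q$. If both gaps were nonnegative throughout, then $q_-\le q_+$, and $C_-$ would enclose a smaller area than $C_+$. So one gap becomes negative at some $q>a$, and it cannot become positive again. This excludes $q_-<q_+$. Thus both gaps are nonpositive at $q_+$, and each has a first zero in $[a,q_+]$. These zeros give points $P_1,P_2$ common to the two arcs.

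Before $P_1$ and after $P_2$, the time $\int|dq|/|s-q|$ is strictly larger on $C_-$, since the gaps are positive. Between $P_1$ and $P_2$, both arcs lie in $q\ge a$, where $R_-\le\delta\le R_+$, and $\lambda$ falls by the same amount on both. So $C_-$ takes at least as long there too. Hence $\nu_->\nu_+$.

If there were two small cycles, a nonperiodic orbit between them would spiral to a repelling cycle as $\tau\to\infty$, which is impossible.
\end{proof}

\subsection{The critical exponent}

\begin{proposition}\label{crit}
There is $\alpha_c\in(\alpha^*,-p')$ with the following properties.

(i) If $\alpha=\alpha_c$, then $\T_f=\T_s$ is a loop around $M$ in $\{X>0\}$. For no other $\alpha$ is there an orbit homoclinic to $O$.

(ii) If $\alpha^*<\alpha<\alpha_c$, then $\T_s$ lies in $\{X>0\}$ and issues from a small cycle.

(iii) If $\alpha>\alpha_c$, then $\T_f$ lies in $\{X>0\}$ and tends to $M$, and there is no small cycle.
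\end{proposition}

\begin{proof}
Put $X=X_0x$, $v=X_0V$, $x_\pm=X_\pm/X_0$ and $\mu=b/k$. Then (\ref{graph}) becomes
\[
\frac{dV}{dx}=\mu\phi'(x)-a-\frac{b(x-\phi(x))}{V},
\]
and $\alpha$ appears only through $\mu$. Let $\tilde\mu>\mu$, and let $d=\tilde V_\pm-V_\pm$, with the same sign in both terms. Then $d(0+)=0$ and
\begin{equation}\label{cmp}
d'=(\tilde\mu-\mu)\phi'(x)+\frac{b(x-\phi(x))}{V_\pm\tilde V_\pm}\,d .
\end{equation}
On $(0,1)$ the coefficient of $d$ is negative, so $0<d\le(\tilde\mu-\mu)\phi(x)$. For $x>1$ it is positive, so $d$ is positive and increasing as long as both graphs exist. Therefore $\tilde x_-\le x_-$ and $\tilde x_+\ge x_+$, and the last inequality is strict if $x_+>1$.

The same estimate shows that $V_\pm(1/2)$ is continuous in $\mu$. It follows that $x_\pm\in[1,\infty]$ is continuous. Indeed, lower semicontinuity comes from continuous dependence on the data. If $1<x_\pm<\infty$, the orbit crosses $V=0$ transversally. If $x_\pm=1$, the orbit tends to $M$ without turning round it. By (\ref{lin}), $M$ is then a hyperbolic node, and for nearby $\mu$ the orbit is trapped close to $M$. This also shows that $x_+=x_-=1$ is impossible, since $M$ would be both a sink and a source.

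Thus $x_+-x_-$ is continuous and nonincreasing in $\alpha$, and vanishes at most once. It is positive for $\alpha\le\alpha^*$, by Lemma \ref{lyap}. For $\alpha=-p'$, the solution (\ref{ex1}) gives $v_-=-\gamma X$, so $x_-=\infty$. Hence there is a unique zero $\alpha_c$, it lies in $(\alpha^*,-p')$, and at $\alpha_c$ the two graphs form a loop.

Let $\alpha^*<\alpha<\alpha_c$. The two graphs and the segment $[X_-,X_+]\times\{0\}$ bound a region which $\T_s$ enters in backward time and cannot leave. So $\T_s\ne\pm\T_f$, and there is no homoclinic orbit. As $M$ is a sink, the backward limit set of $\T_s$ is a small cycle.

Let $\alpha>\alpha_c$. The two graphs and a segment of the line $X=X_+$ bound a region which $\T_f$ enters and cannot leave. Again there is no homoclinic orbit. By Lemma \ref{cycle}, $\T_f$ cannot spiral to a cycle, so it tends to $M$. A small cycle would have to cut it.
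\end{proof}

\begin{proposition}\label{pbounds}
We have $\alpha_c<\alpha_2$. Moreover $\alpha_c=\alpha_p$ if $N=1$, and $\alpha_c>\alpha_p$ if $N\ge2$.
\end{proposition}

\begin{proof}
If $\alpha\ge\alpha_2$, the equation $\lambda^2-f(X_0)\lambda+g'(X_0)=0$ has a real root. On the line $Z=F(X_0)+\lambda(X-X_0)$, which passes through $M$, we find
\[
\dot Z-\lambda\dot X=(k-\lambda)\big[\phi(X)-\phi(X_0)-\phi'(X_0)(X-X_0)\big].
\]
The bracket is negative for $0\le X\ne X_0$. So either the line is invariant, or it avoids $O$ and is crossed in a single direction in $\{X\ge0\}$. In neither case can a loop surround $M$.

For $N=1$, the solution (\ref{ex2}) is homoclinic. Let $N\ge2$ and $\alpha=\alpha_p$, and suppose that $\alpha_p\ge\alpha_c$. Then $X,y>0$ on $\T_f$, which tends to $M$ or slowly to $O$. Put
\[
\sigma=X/y,\qquad \sigma_0=\frac{\gamma}{\gamma+N-1},\qquad \Lambda=\sigma-\sigma_0(1+\alpha\omega).
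\]
From $\dot\sigma=\alpha-N\sigma+(1-\sigma)/\omega$ and (\ref{ric}), in which $\phi'(X)\omega=\theta/\sigma$, we get
\[
\dot\Lambda=\Big(\frac{\theta|\alpha|}{\sigma}-\frac1\omega-N\Big)\Lambda+\sigma_0(N-1)\frac{(1-\gamma\omega)^2}{\gamma\omega}.
\]
On $\T_f$, the function $\Lambda$ starts from $1-\sigma_0>0$, so it stays positive. At $M$ its value is $k/(\gamma+N)-k/(\gamma+N-1)<0$. On a slow approach to $O$ we have $\sigma\to0$, $\omega\to1/|\alpha|$ and $\Lambda\to0$, whereas the formula gives $\dot\Lambda>0$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{loop}
Let $\alpha=\alpha_c$. Every orbit outside the two loops $\pm\T_f$ has a large cycle as its forward limit set.
\end{lemma}

\begin{proof}
For small $\rho>0$, the orbit from $(X,v)=(0,\rho)$ follows the loop on the outside and returns to $X=0$ at a point $(0,-\rho')$. Fix $X_1\in(0,X_0)$. Let $d_\pm$ be the distances from this orbit to $v_\pm$ at $X=X_1$. By (\ref{graph}),
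\[
d_+=\rho\exp\Big(-\int_0^{X_1}\frac{|g|}{vv_+}\Big),\qquad \rho'=d_-\exp\int_0^{X_1}\frac{|g|}{vv_-}.
\]
Also $d_-\ge C^{-1}d_+$, since the flow is smooth along the rest of the loop. The first integral is bounded, because $v\ge v_+\sim\phi(X)$. As $\rho\to0$, the second tends to $\int_0^{X_1}|g|/v_-^2$. This is infinite by the Cauchy--Schwarz inequality, because $1/|g|$ is integrable at $0$ while the time $\int_0^{X_1}dX/|v_-|$ is infinite. So $\rho'>\rho$ for small $\rho$.

An exterior orbit whose limit set consisted of $O$ and loops would cross $X=0$ infinitely often, at heights tending to $0$. By symmetry, this has just been excluded. The orbit cannot tend to a stationary point either. So its limit set is a cycle outside the loops, and such a cycle is large.
\end{proof}

\subsection{Description of the solutions}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
The assertions on $\alpha_c$ are contained in Propositions \ref{crit} and \ref{pbounds}.

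\medskip
$\bullet$ \emph{Case $\alpha\le\alpha^*$.} By Lemma \ref{lyap}, every orbit other than $\pm M$ and $\pm\T_s$ has a large cycle as its forward limit set, and infinitely many issue from $M$. This gives Theorem \ref{T5}(1).

\medskip
$\bullet$ \emph{Case $\alpha=\alpha_c$.} Lemma \ref{loop} applies to all unbounded orbits. The orbits attracted by the sink $M$ lie inside the loop, so they are bounded and have $X>0$. This gives (2).

\medskip
$\bullet$ \emph{Case $\alpha^*<\alpha<\alpha_c$.} By Proposition \ref{crit} and Lemma \ref{cycle}, there is exactly one small cycle, and it is repelling. The nonstationary orbits inside it go from the cycle to $M$. Among the orbits outside it and its opposite, all but $\pm\T_s$ must have a large cycle as forward limit set. These include $\T_f$, the unbounded orbits, and infinitely many orbits issuing from the small cycle. This gives (3).

\medskip
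$\bullet$ \emph{Case $\alpha>\alpha_c$.} Now $\T_f$ joins $O$ to the sink $M$, and there is no small cycle. So any bounded orbit other than $\pm M$ and $\pm\T_f$ has a large cycle as its backward limit set. If a large cycle exists, it surrounds $O$, hence $\pm\T_f$ and $\pm M$. Every unbounded orbit then spirals to a large cycle, and we have the second alternative of (4). If there is no large cycle, all orbits other than $\pm M$ and $\pm\T_f$ are unbounded, and all but $\pm\T_s$ tend to $\pm M$. Proposition \ref{split} then gives $(\mathbf A)$.

It remains to count the zeros of $w_r$. By (\ref{wW}), $\psi=r^{-N}W$ satisfies $N\psi+r\psi'=\alpha w+rw'$, with $w'=r^\theta\phi(\psi)$ and $\psi(0)=\alpha/N$. Differentiating, we find for $h=r^{N+1}\psi'$
\[
h'=r^\theta\phi'(\psi)\,h+(\alpha+p')r^{N+\theta}\phi(\psi),\qquad h(0)=0 .
\]
So, as long as $\psi\ne0$, the derivative of $|\psi|$ has the sign of $\alpha+p'$.

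Let $\alpha\ge-p'$. Then $w_r'$ keeps the sign of $\alpha$, and $|w_r'|\ge Cr^\theta$. Thus $m=0$ if $\alpha>0$, and $m=1$ if $\alpha<0$. In particular $w_r$ does not oscillate, so $(\mathbf A)$ holds. For $\alpha>-p'$, the growth of $w_r$ excludes type $(\alpha)$, so $w_r\ne w_*$. For $\alpha=-p'$ we have $w_r=w_*$, by (\ref{ex1}).

Let $\alpha<-p'$, and assume $(\mathbf A)$. Both possible types at $\infty$ give $r^{-p'}|w_r|\to\infty$, so $\psi$ must vanish, and $w_r$ has a critical point. But when $\alpha<0$, every critical point of a profile in $\F$ is a strict local maximum of $|w|$, since $W'=\alpha r^{N-1}w$ there. As $|w_r|$ decreases at first and tends to $\infty$, it vanishes both before and after that point. So $m\ge2$.

Finally we determine $n$ in Theorem \ref{T4}(2). If $p\le N$, then $n=m=1$. If $p>N$, then $n\le 1$ is the number of zeros of $w_0$. For this profile, $h=r^{1-N}W'=\alpha w+rw'$ satisfies
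\[
h'=r^{N-1-\eta}\phi'(W)\,h+(\alpha-\eta)w',\qquad h(0)=0 .
\]
If $\alpha\ge\eta$, it follows that $W\ge c>0$, so $n=0$. If $\alpha<\eta$, then $W$ decreases while it is positive. It must vanish, since $w_0=O(r^{|\eta|})$ is incompatible with both types at $\infty$. As above, $w_0$ has a zero after this critical point, so $n=1$.
\end{proof}

\end{document}
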